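\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fmax}{fmax}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\title{From many edges to few facets: there is no\\ centrally symmetric analog of the cyclic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among all centrally symmetric $d$-polytopes with $N$ vertices, is there one that has the largest number of faces in every dimension? Without symmetry, the cyclic polytope has this property. We show that with symmetry the answer is no, for all large $d$ and all even $N\geq 2^{(1-c)d}$, where $c>0$ is an absolute constant. In this range, a polytope with the maximum number of edges has exponentially fewer facets than the maximum.
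\end{abstract}

\section{Introduction}
This paper shows that the Upper Bound Theorem, in its classical form, is false for centrally symmetric polytopes. A polytope $P\subset\R^d$ is {\em centrally symmetric}, or cs, if $P=-P$. We write $f_j(P)$ for the number of its $j$-dimensional faces. For even $N\geq 2d$, let $\fmax(d,N;j)$ be the maximum of $f_j$ over all cs $d$-polytopes with $N$ vertices. A cs polytope is {\em $k$-neighborly} if any $k$ vertices that include no antipodal pair form the vertex set of a face. All logarithms are to base $2$.

McMullen's Upper Bound Theorem \cite{McM} says that a single polytope, the cyclic one, maximizes all face numbers among $d$-polytopes with $N$ vertices. Simultaneous maximizers also exist among cs simplicial spheres, by a construction of Novik and Zheng \cite{NZ}. For cs polytopes, Barvinok and Novik \cite{BN} proposed the bicyclic polytopes, and conjectured that they are asymptotically optimal in all dimensions at once. Polytopes with more edges were found later \cite{BLN-many,BLN-explicit}, but no other candidate emerged. Novik's survey \cite[Section 4]{Tale} notes that simultaneous maximizers exist for $d=4,5$, and leaves their existence open for $d\geq 6$ and $N\geq 2(d+2)$.

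The number of edges is the best understood of the face numbers. A cs $2$-neighborly $d$-polytope has at most $2^d$ vertices \cite{LN}. More generally, $\fmax(d,N;1)\leq (1-2^{-d})N^2/2$ \cite{BN}. Both bounds come from the packing argument of Danzer and Gr\"unbaum \cite{DG}. Adapting the acute sets of Gerencs\'er and Harangi \cite{GH}, Novik \cite{Nov} constructed a cs $2$-neighborly $d$-polytope with $2^{d-1}+2$ vertices. So the packing argument is tight up to a constant factor. We prove that this tightness is incompatible with having many faces of higher dimension.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ with the following property. Let $d\geq C$, and let $P$ be a cs $d$-polytope with $N$ vertices and $\fmax(d,N;1)$ edges.
\begin{enumerate}
\item[(i)] If $N\geq 2^{(1-c)d}$, then $f_{d-1}(P)\leq 2^{-cd}\fmax(d,N;d-1)$.
\item[(ii)] If $N\geq 2^{d-3}$, then $f_{k-1}(P)<\fmax(d,N;k-1)$ for every $k$ with $C\leq k\leq d$.
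\end{enumerate}
In particular, for $d\geq C$ and $N\geq 2^{(1-c)d}$, no cs $d$-polytope with $N$ vertices maximizes all face numbers.
\end{theorem}

The exponential loss persists for polytopes that are only roughly optimal in their number of edges.

\begin{theorem}\label{robust}
There are absolute constants $C',c'>0$ with the following property. Let $d\geq2$ and $s\geq 0$, and let $P$ be a cs $d$-polytope with $N$ vertices and at least $(1-2^{s-d})N^2/2$ edges. Then
$$f_{k-1}(P)\leq 2^{-c'k}\fmax(d,N;k-1)\qquad\mbox{whenever } C'(s+\log d)\leq k\leq d.$$
\end{theorem}

We use two normalized counts. For a cs polytope $P$ with $N$ vertices, put
$$\pi_k(P):=\frac{k!\,f_{k-1}(P)}{N^k},$$
and let $\theta_k(P)$ be the probability that $k$ independent, uniformly random vertices lie in a common proper face. If $P$ is simplicial, then $\pi_k(P)\leq\theta_k(P)$. For the $d$-cube, $1-\theta_k=(1-2^{1-k})^d$. The main new observation is that a polytope for which $\theta_2$ is nearly as large as for the cube cannot do much better than the cube for any other $\theta_k$.

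Theorems \ref{main} and \ref{robust} follow by comparing the next two results.

\begin{proposition}\label{upper}
Let $P$ be a cs $d$-polytope with $\theta_2(P)\geq 1-2^{s-d}$, where $s\geq0$.
\begin{enumerate}
\item[(a)] For $k\geq3$, we have $1-\theta_k(P)\geq 2^{-k(s+3)}\exp(-2^{2-k}d)$.
\item[(b)] For $k\geq 1$ and $0<\eps\leq 1/2$, we have
$$\theta_k(P)\leq \eps^{-4T}\Big(\frac12+\eps\Big)^k,\qquad\mbox{where } T=\big\lceil s+\log(8d/\eps^2)\big\rceil.$$
\end{enumerate}
\end{proposition}

\begin{proposition}\label{lower}
There are absolute constants $c_0>0$ and $\beta>1/2$ such that the following holds for all large $d$. In each case there is a cs $d$-polytope $Q$ with the given even number $N$ of vertices.
\begin{enumerate}
\item[(a)] If $N\geq 2d$, one can have $\pi_2(Q)\geq 1-\max\{4/N,\,2^{5-d}\}$.
\item[(b)] If $N\geq 2^{d-3}$ and $2\leq k\leq\sqrt d$, one can have $\pi_k(Q)\geq 1-k^2e^{-c_0d/k}$.
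\item[(c)] If $N\geq d^3$, one can have $Q$ simplicial and $\pi_k(Q)\geq\beta^k$ for all $k\leq d/2$.
\end{enumerate}
\end{proposition}

To prove Proposition \ref{upper}, we iterate the Danzer--Gr\"unbaum packing. This shows that a binary expansion with random vertices as digits is spread almost evenly over $P$. If the digits lay in common faces too often, the expansion would concentrate on a very small part of the boundary region.

Parts (a) and (b) of Proposition \ref{lower} come from the neighborly polytopes of \cite{Nov} and \cite{LN} by replacing vertices with clusters, a device used in \cite{BLN-many,BLN-explicit}. Part (c) requires a new construction. For $d=2k$, four clusters on the symmetric moment curve give $\pi_k$ of order $2^{-k}$ \cite{BLN-curve}, and this is exactly the rate that we have to beat.

Propositions \ref{upper} and \ref{lower} are proved in Sections 2 and 3, and the theorems are deduced in Section 4. Section 5 collects remarks and open problems.

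\section{Polytopes with many edges}
In this section we prove Proposition \ref{upper}. Let $V$ be the vertex set of $P$ and let $N=|V|$. Scale $P$ so that $\vol(P)=1$, and let $\|\cdot\|$ be the norm with unit ball $P$. A collection of vertices lies in a common proper face if and only if some linear functional $f$, with $|f|\leq1$ on $P$, equals $1$ on all of them.

Say that $u,v\in V$ {\em overlap} if the interiors of $P+u$ and $P+v$ meet. This happens exactly when $(u-v)/2$ is an interior point of $P$, that is, when $u$ and $-v$ lie in no common proper face. So at most $2^{s-d}N^2$ ordered pairs overlap.

For a parameter $L\geq 2$, let $V_L$ be the set of vertices that overlap at most $L2^{s-d}N$ vertices. Then $V_L=-V_L$, and $|V\setminus V_L|\leq N/L$ by Markov's inequality. Let $\mu$ be the measure that gives mass $1/N$ to each point of $V_L$. Let $\lambda$ be Lebesgue measure on $P$, and put $R:=2^sL$.

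\begin{lemma}\label{digits}
Let $J\geq1$ and $\eta=2^{-J}$. For $x_1,\dots,x_J\in V_L$ and $p\in P$, put
$$W:=\sum_{j=1}^J2^{-j}x_j+\eta p.$$
The image of $\mu^J\times\lambda$ under $W$ is supported in $P$ and has density at most $R^J$.
\end{lemma}

\begin{proof}
The vertices $v\in V_L$ for which a given point is interior to $P+v$ overlap each other, so there are at most $L2^{s-d}N$ of them. Suppose that $w$ has a density $h\leq H$ supported in $P$, and that $x$ is distributed according to $\mu$. Then $(x+w)/2$ lies in $P$, and its density at almost every $z$ is
$$\frac{2^d}{N}\sum_{v\in V_L}h(2z-v)\leq \frac{2^d}{N}\cdot L2^{s-d}N\cdot H=RH.$$
Start with $w=p$ and apply this $J$ times.
\end{proof}

\medskip\noindent{\bf Proof of part (a).}
We use the Cauchy--Schwarz inequality, as in \cite[Proposition 2.1]{BN}. Take $L=2$ and $J=k-2$. Let $h$ be the density of $W$, and let
$$g(z):=\int h(z-\eta u')\,d\mu(u').$$
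Thus $g$ is the density of $W+\eta u$, where $u$ is distributed according to $\mu$. It is supported in $(1+\eta)P$ and has integral at least $2^{-(J+1)}$. Hence
$$\int g^2\geq 4^{-(J+1)}(1+\eta)^{-d}.$$
On the other hand, Lemma \ref{digits} gives
\begin{align*}
\int g^2&=\int h(W+\eta u-\eta u')\,d(\mu^{J+2}\times\lambda)\\
&\leq R^J\,(\mu^{J+2}\times\lambda)\{W+\eta u-\eta u'\in P\}.
\end{align*}

Suppose that the $k$ vertices $x_1,\dots,x_J,u,-u'$ lie in a common proper face, with functional $f$, and that $p$ is interior to $P$. Then
$$f(W+\eta u-\eta u')>(1-\eta)-\eta+2\eta=1,$$
so $W+\eta u-\eta u'\notin P$. The measure of the last event is therefore at most $1-\theta_k(P)$. Since $R=2^{s+1}$, we obtain
$$1-\theta_k(P)\geq 2^{-J(s+3)-2}(1+\eta)^{-d}\geq 2^{-k(s+3)}\exp(-2^{2-k}d).\qquad\square$$

\medskip
For part (b), call a tuple $(y_1,\dots,y_l)$ of vertices {\em shattered} if, for every choice of signs $\sigma_i$, the vertices $\sigma_1y_1,\dots,\sigma_ly_l$ lie in a common proper face. Such a tuple satisfies
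\begin{equation}\label{l1}
\Big\|\sum a_iy_i\Big\|=\sum|a_i|\qquad\mbox{for all real } a_i.
\end{equation}
In particular, it is linearly independent. Let $q_l$ be the $\mu^l$-measure of the set of shattered $l$-tuples, with $q_0=1$.

\begin{lemma}\label{shatter}
For all $J,m\geq1$, we have $q_{J+m}\leq R^J(2d)^m2^{-Jm}$.
\end{lemma}

\begin{proof}
We may assume that $J+m\leq d$, since otherwise $q_{J+m}=0$. Fix a shattered tuple $(u_1,\dots,u_m)$, and let $E$ be its linear span. Put $B:=P\cap E$, $\eta:=2^{-J}$, and
$$A:=\{z\in P:\ (z+E)\cap P\subseteq z+2\eta B\}.$$

Suppose that $(x_1,\dots,x_J,u_1,\dots,u_m)$ is shattered, and let $p\in P$. By \eqref{l1}, every $e\in E$ satisfies
$$\|W+e\|\geq\Big\|\sum_j2^{-j}x_j+e\Big\|-\eta=1-2\eta+\|e\|.$$
Thus $W+e\in P$ forces $\|e\|\leq2\eta$, which means that $W\in A$. By Lemma \ref{digits}, the $\mu^J$-measure of the set of such $(x_1,\dots,x_J)$ is at most $R^J\vol(A)$.

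Every translate of $E$ meets $A$ in a set of $m$-dimensional volume at most $(2\eta)^m\vol_m(B)$. Write $P|E^\perp$ for the orthogonal projection of $P$ along $E$. The Rogers--Shephard inequality \cite{RS} states that
$$\vol_m(P\cap E)\,\vol_{d-m}(P|E^\perp)\leq\binom dm\vol(P).$$
By Fubini's theorem, $\vol(A)\leq(2\eta)^m\binom dm\leq(2d\eta)^m$. Integrating over $(u_1,\dots,u_m)$ completes the proof.
\end{proof}

\medskip\noindent{\bf Proof of part (b).}
Take $L=2/\eps$, so that $2^T\geq 4dR/\eps$. If $l\geq 4T$, write $l=J+m$ with $J,m\geq2T$. Then $Jm\geq Tl$, and Lemma \ref{shatter} gives
$$q_l\,(2/\eps)^{l}\leq (2R/\eps)^J(4d/\eps)^m2^{-Jm}\leq 2^{Tl-Jm}\leq1.$$
For $l<4T$ we only use $q_l\leq1$. Together these bounds yield
\begin{equation}\label{sumq}
\sum_{l\geq0}q_l\,\eps^{-l}\leq(\eps^{-4T}-1)+\sum_{l\geq 4T}2^{-l}\leq\eps^{-4T}.
\end{equation}

Let $\phi_j$ be the $\mu^j$-measure of the set of $j$-tuples that lie in a common proper face, with $\phi_0=1$. For $y\in V_L^j$, let $\Sigma(y)\subseteq\{\pm1\}^j$ consist of those $\sigma$ for which $\sigma_1y_1,\dots,\sigma_jy_j$ lie in a common proper face. Since $\mu$ is symmetric, $\phi_j=2^{-j}\int|\Sigma(y)|\,d\mu^j(y)$.

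We now apply Pajor's form of the Sauer--Shelah lemma \cite{Pajor}. It says that the size of a set $\Sigma\subseteq\{\pm1\}^j$ is at most the number of subsets $I\subseteq\{1,\dots,j\}$, the empty set included, for which $\Sigma$ projects onto all of $\{\pm1\}^I$. For $\Sigma=\Sigma(y)$, each such $I$ indexes a shattered subtuple of $y$. Using $\binom jl\leq(1+\eps)^j\eps^{-l}$ and \eqref{sumq}, we get
$$\phi_j\leq2^{-j}\sum_l\binom jl q_l\leq\eps^{-4T}\Big(\frac{1+\eps}2\Big)^j.$$

Finally, if $k$ vertices lie in a common proper face, then so do those among them that belong to $V_L$. Hence
$$\theta_k(P)\leq\sum_{j=0}^k\binom kj\phi_j\,L^{-(k-j)}\leq\eps^{-4T}\Big(\frac{1+\eps}2+\frac\eps2\Big)^k.\qquad\square$$

\section{Construction of polytopes with many faces}
In this section we prove Proposition \ref{lower}. All three constructions place the vertices on short arcs of polynomial curves
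$$\gamma_i(t)=\sum_{l\geq0}t^l\gamma_{i,l}\in\R^d\qquad(1\leq i\leq M)$$
and on the negatives of these arcs.

A {\em pattern} consists of integers $k_1,\dots,k_M\geq0$, not all zero, and a sign $\sigma_i$ for each $i$ with $k_i>0$. We call a pattern {\em good} if it satisfies two conditions.
\begin{enumerate}
\item[(G1)] The vectors $\gamma_{i,l}$, for $1\leq i\leq M$ and $0\leq l<2k_i$, are linearly independent.
\item[(G2)] There is a linear functional $f$ such that $|f(\gamma_i(0))|<1$ if $k_i=0$, while
$$\sigma_if(\gamma_i(t))=1-b_it^{2k_i}+O(t^{2k_i+1})\quad\mbox{for some } b_i>0$$
if $k_i>0$.
\end{enumerate}

\begin{lemma}\label{clusters}
Suppose that every pattern with $\sum k_i=1$ is good, and let $N\geq2d$ be even. Then there is a cs $d$-polytope with $N$ vertices, divided into clusters $\pm V_1,\dots,\pm V_M$ of sizes $\lfloor N/2M\rfloor$ or $\lceil N/2M\rceil$, with the following property. For every good pattern, any choice of $k_i$ vertices from each cluster $\sigma_iV_i$ is the vertex set of a face that is a simplex.
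\end{lemma}

\begin{proof}
Fix a good pattern and a small $\delta>0$. For each $i$ with $k_i>0$, choose distinct parameters $t_{i,1},\dots,t_{i,k_i}\in[0,\delta]$. List each of them twice, as $z_0,\dots,z_{2k_i-1}$. We look for a functional $\tilde f$ whose values on the divided differences of $\gamma_i$ are
$$\tilde f(\gamma_i[z_0])=\sigma_i,\qquad \tilde f(\gamma_i[z_0,\dots,z_l])=0\quad(1\leq l<2k_i)$$
for all such $i$. As $\delta\to0$, we have $\gamma_i[z_0,\dots,z_l]\to\gamma_{i,l}$, uniformly in the choice of parameters. The limiting system has full rank by (G1), and it is solved by the functional $f$ from (G2). So for small $\delta$ there is a solution $\tilde f$, and it can be chosen to tend to $f$ uniformly.

Newton's interpolation formula now gives
$$\sigma_i\tilde f(\gamma_i(t))=1+\sigma_i\tilde f\big(\gamma_i[z_0,\dots,z_{2k_i-1},t]\big)\prod_{j=1}^{k_i}(t-t_{i,j})^2.$$
For $t\in[0,\delta]$, the coefficient of the product tends to $-b_i<0$. Thus for small $\delta$ the left-hand side lies in $(0,1]$, and equals $1$ only at the chosen parameters. On the arcs with $k_i=0$ we have $|\tilde f|<1$. Therefore the maximum of $\tilde f$ on the union of the arcs $\pm\gamma_i([0,\delta])$ is attained exactly at the points $\sigma_i\gamma_i(t_{i,j})$. These points are linearly independent: their span contains the vectors $\gamma_i[t_{i,1},\dots,t_{i,l}]$ for $l\leq k_i$, and these tend to the independent vectors $\gamma_{i,l-1}$.

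There are finitely many good patterns, so one $\delta$ serves for all of them. Let $V_i$ consist of the required number of points of $\gamma_i([0,\delta])$. The patterns with $\sum k_i=1$ show that the $N$ points of the sets $\pm V_i$ are distinct vertices of their convex hull. If they span a proper subspace, append new coordinates, opposite on opposite points, until they span a space of dimension $d$. This is possible because $N\geq 2d$, and it preserves all the faces found above.
\end{proof}

\medskip\noindent{\bf Proof of parts (a) and (b).}
Suppose that $\pm v_1,\dots,\pm v_M\in\R^{d-k}$ are the vertices of a cs $k$-neighborly polytope, not necessarily of full dimension, and that $2k\leq 2M\leq N$. Choose $u_1,\dots,u_M\in\R^k$, any $k$ of which are linearly independent, and put
$$\gamma_i(t):=\big((1-t^2)v_i,\ tu_i\big)\in\R^{d-k}\times\R^k.$$
We claim that every pattern with all $k_i\leq1$ and $\sum k_i\leq k$ is good. Let $I=\{i:k_i=1\}$. For any signs $\sigma_i$, neighborliness provides a functional that equals $\sigma_i$ on $v_i$ for $i\in I$, and has absolute value less than $1$ on the other $v_i$. This gives (G2). As the signs are arbitrary, the $v_i$ with $i\in I$ are linearly independent, and (G1) follows.

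Let $Q$ be the polytope from Lemma \ref{clusters}. Each set $V_i\cup-V_i$ has at most $2N/M$ points, and any $k$ vertices from $k$ different such sets form a face. Hence
\begin{equation}\label{blowup}
\pi_k(Q)\geq1-\binom k2\frac2M.
\end{equation}

For (a), take $k=2$ and $M=\min\{N/2,2^{d-4}\}$. Use $M$ antipodal pairs of vertices of the cs $2$-neighborly $(d-2)$-polytope with $2^{d-3}+2$ vertices from \cite[Theorem 1]{Nov}.

For (b), we use \cite[Theorem 1.1]{LN}. It states that for $M>n$ there is a cs $n$-polytope with $2M$ vertices whose neighborliness is at least $c_1n/(1+\log(M/n))$, where $c_1>0$ is an absolute constant. Take $n=d-k$ and $M=\lceil e^{c_0d/k}\rceil$, with $c_0$ a sufficiently small constant. For large $d$ and $2\leq k\leq\sqrt d$, we have $n<M\leq N/2$, and the polytope is $k$-neighborly. Now apply \eqref{blowup}.\hfill$\square$

\medskip
We will use the following fact, which is proved by pulling vertices symmetrically \cite[proof of Proposition 2.2]{BN}:
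\begin{quote}
$(*)$\quad For every cs $d$-polytope there is a simplicial cs $d$-polytope with the same number of vertices and at least as many faces of each dimension.
\end{quote}

\medskip\noindent{\bf Proof of part (c).}
Put $r=\lfloor d/2\rfloor$. The integer $M\leq r$ will be chosen in Step 2.

\medskip\noindent{\bf Step 1: good patterns.} Let $e_1,\dots,e_M$ be the standard basis of $\R^M$. Choose vectors $g_{i,l}\in\R^{d-M}$, for $1\leq i\leq M$ and $1\leq l\leq32$, such that any $d-M$ or fewer of them are linearly independent. For a large number $\Lambda\geq 1$, define
$$\gamma_i(t):=\Big(\Big(1-\sum_{j=1}^{16}\Lambda^jt^{2j}\Big)e_i,\ \ \sum_{l=1}^{32}t^lg_{i,l}\Big)\in\R^M\times\R^{d-M}.$$
The first $M$ coordinate functionals show that the patterns with $\sum k_i=1$ are good.

Now fix integers $1\leq k_i\leq16$ with $\sum k_i=r$, and let $w$ be the number of indices $i$ with $k_i=16$. We claim that at least $2^w$ choices of signs give a good pattern.

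There are $2r-M\leq d-M$ vectors $g_{i,l}$ with $1\leq l<2k_i$. They are linearly independent, so (G1) holds. Let $g_{i,l}^*$ be a system of functionals on $\R^{d-M}$ biorthogonal to these vectors; it does not depend on $\Lambda$. Put
$$\psi_h:=\sum_{1\leq j<k_h}\Lambda^jg^*_{h,2j},\qquad f(x,y):=\sum_{h=1}^M\sigma_h\big(x_h+\psi_h(y)\big).$$
In $\sigma_if(\gamma_i(t))$, the terms of degrees $1,\dots,2k_i-1$ cancel. We are left with $1-b_it^{2k_i}+O(t^{2k_i+1})$, where
$$b_i=\Lambda^{k_i}-\sigma_i\sum_{h=1}^M\sigma_ha_{ih},\qquad a_{ih}:=\psi_h(g_{i,2k_i}).$$
Here $|a_{ih}|\leq K\Lambda^{k_h-1}$ for a constant $K$ that depends neither on $\Lambda$ nor on the numbers $k_i$. Take $\Lambda>MK$. Then the terms with $k_h\leq k_i$ contribute less than $\Lambda^{k_i}$ in absolute value, and so $b_i>0$ provided that
$$\sigma_i\sum_{h:\,k_h>k_i}\sigma_ha_{ih}\leq0.$$
Choose the signs in decreasing order of $k_i$. At each step at least one value of $\sigma_i$ satisfies this inequality. When $k_i=16$ the sum is empty, so both values do. This proves the claim.

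\medskip\noindent{\bf Step 2: counting faces.} Let $Q$ be the polytope from Lemma \ref{clusters}, and put
$$G(x):=\sum_{j=1}^{16}\frac{x^j}{j!}+\frac{x^{16}}{16!}.$$
The extra term accounts for the free signs. A cluster has at least $(N/2M-17)^{j}/j!$ subsets of size $j\leq 16$. Hence
$$f_{r-1}(Q)\geq\Big(\frac N{2M}-17\Big)^r[x^r]G(x)^M\geq\frac12\Big(\frac N{2M}\Big)^r[x^r]G(x)^M,$$
where $[x^r]$ denotes the coefficient of $x^r$, and we used $N\geq d^3$.

Let $\xi_1,\xi_2,\dots$ be independent random variables with generating function $G(8x)/G(8)$. They take all the values $1,\dots,16$, and
$$[x^r]G(x)^M=8^{-r}G(8)^M\,\mathbb P(\xi_1+\dots+\xi_M=r).$$
Choose $M=\lfloor r/\mathbb E\xi_1\rfloor$. Then $r/16-1\leq M\leq r$, and $r$ is within $16$ of the mean of $\xi_1+\dots+\xi_M$. By the local limit theorem, the probability above is at least $c_2/\sqrt M$ for large $d$, where $c_2>0$ is absolute. Since $(8M)^r/r!\leq e^{8M}$, we conclude that
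$$\pi_r(Q)\geq\frac{c_2}{2\sqrt M}\cdot2^{-r}\Big(\frac{G(8)}{e^8}\Big)^M.$$

It remains to check that $G(8)>e^8$. Let $a=8^{16}/16!$, so that $a>13$. Then
$$G(8)-e^8=a-1-\sum_{j>16}\frac{8^j}{j!}\geq a-1-a\sum_{i\geq1}\Big(\frac8{17}\Big)^i=\frac a9-1>0.$$
Thus $\pi_r(Q)\geq\beta^r$ for large $d$, with $\beta:=\frac12(G(8)/e^8)^{1/17}\in(1/2,1)$.

\medskip\noindent{\bf Step 3: smaller faces.} By $(*)$, we may assume that $Q$ is simplicial. Let $A_k$ be the set of ordered $k$-tuples of distinct vertices that form a face, so that $|A_k|=\pi_k(Q)N^k$. Deleting any one coordinate maps $A_k$ into $A_{k-1}$. The Loomis--Whitney inequality \cite{LW} then gives $|A_k|^{k-1}\leq|A_{k-1}|^k$. So $\pi_k(Q)^{1/k}$ is nonincreasing in $k$, and $\pi_k(Q)\geq\beta^k$ for all $k\leq r$.\hfill$\square$

\section{Comparison of face numbers}
We now deduce the two theorems. In both proofs, $(*)$ allows us to assume that $P$ is simplicial, so that $\pi_k(P)\leq\theta_k(P)$ for all $k$.

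\medskip\noindent{\bf Proof of Theorem \ref{robust}.}
No vertex forms an edge with itself or with its antipode. Hence $2/N\leq 1-\pi_2(P)\leq2^{s-d}$. If $C'$ is large, the assumption $C'(s+\log d)\leq k\leq d$ forces $d$ to be large and $s\leq d/4$. In particular, $N\geq2^{3d/4}\geq d^3$. Let $Q$ be the polytope with $N$ vertices from Proposition \ref{lower}(c), and put $r=\lfloor d/2\rfloor$.

Fix an absolute constant $\eps>0$ such that $\alpha:=(1/2+\eps)/\beta<1$. Proposition \ref{upper}(b) gives $\pi_j(P)\leq2^{C_1(s+\log d)}\alpha^j\beta^j$ with an absolute constant $C_1$. So if $C'$ is large enough, then
\begin{equation}\label{gap}
\pi_j(P)\leq\alpha^{j/2}\beta^j\qquad\mbox{for all } j\geq C'(s+\log d)/3.
\end{equation}
For $k\leq r$, this shows that $f_{k-1}(P)\leq\alpha^{k/2}f_{k-1}(Q)$, as required.

Assume now that $k>r$. We use standard facts about the $h$-numbers of a simplicial $d$-polytope with $N$ vertices \cite[Chapter 8]{Ziegler}:
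$$f_{k-1}=\sum_{i=0}^k\binom{d-i}{d-k}h_i,\qquad 0\leq h_i=h_{d-i},\qquad h_i\leq f_{i-1}\leq\frac{N^i}{i!}.$$
Put $b:=\binom{d-r}{d-k}$ and $\Delta:=2d^2/N$. For $i\leq r$ we have $\binom{d-i}{d-k}\leq b\,d^{r-i}$ and $\binom{d-i}{d-r}\leq d^{r-i}$. Moreover,
$$\sum_{i<r}d^{r-i}h_i\leq\frac{N^r}{r!}\sum_{j\geq1}\Big(\frac{d^2}N\Big)^j\leq\Delta\frac{N^r}{r!}.$$
Therefore $f_{r-1}-\Delta N^r/r!\leq h_r\leq f_{r-1}$. In the formula for $f_{k-1}$, a term with $i>r$ is at most the term with index $d-i$, and $d-i\leq r$. It follows that
$$b\,(\pi_r-\Delta)\frac{N^r}{r!}\leq f_{k-1}\leq2b\,(\pi_r+\Delta)\frac{N^r}{r!}.$$

Apply the upper bound to $P$ and the lower bound to $Q$. Since $r\geq k/3$, inequality \eqref{gap} holds for $j=r$. Also, $2\Delta\leq2^{-r}\leq\alpha^{r/2}\beta^r$ for large $d$. We obtain
$$\frac{f_{k-1}(P)}{f_{k-1}(Q)}\leq\frac{3\alpha^{r/2}\beta^r}{\beta^r/2}\leq6\alpha^{k/6}\leq\alpha^{k/7},$$
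where the last step holds because $k$ is large.\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
Since $P$ has the maximum number of edges, Proposition \ref{lower}(a) gives
$$1-\pi_2(P)\leq\max\{4/N,\,2^{5-d}\}.$$

For (i), let $c=\min\{c',1/(2C'),1/2\}$. Then $P$ satisfies the hypothesis of Theorem \ref{robust} with $s=cd+5$. For large $d$ we have $C'(s+\log d)\leq d$, so that theorem applies with $k=d$.

For (ii), we may take $s=5$. Theorem \ref{robust} covers all $k\geq C'(5+\log d)$, so assume that $C\leq k<C'(5+\log d)$. Let $Q$ be the polytope from Proposition \ref{lower}(b). By that proposition and Proposition \ref{upper}(a),
$$1-\pi_k(Q)\leq k^2e^{-c_0d/k},\qquad 1-\pi_k(P)\geq2^{-8k}\exp(-2^{2-k}d).$$
Choose $C$ so large that $2^{2-k}\leq c_0/(2k)$ for all $k\geq C$. Then
$$\frac{1-\pi_k(P)}{1-\pi_k(Q)}\geq k^{-2}2^{-8k}e^{c_0d/(2k)},$$
and the right-hand side exceeds $1$ for large $d$, because $k=O(\log d)$. Thus $f_{k-1}(P)<f_{k-1}(Q)$.\hfill$\square$

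\section{Concluding remarks and open problems}
Theorem \ref{robust} also rules out an asymptotic Upper Bound Theorem of the kind conjectured in \cite{BN}, whichever polytopes are used in place of the bicyclic ones. Fix a large $d$ and let $N\to\infty$. By Proposition \ref{lower}(a), polytopes with $(1-o(1))\fmax(d,N;1)$ edges eventually satisfy the hypothesis of Theorem \ref{robust} with $s=6$. They then have at most $2^{-c'k}\fmax(d,N;k-1)$ faces of dimension $k-1$ whenever $C'(6+\log d)\leq k\leq d$. The upper bound problem for cs polytopes therefore has different extremal examples for different face numbers.

Our method needs the Danzer--Gr\"unbaum packing to be nearly tight. It says nothing about the range $2d+4\leq N<2^{(1-c)d}$, or about small $d$. Is there a simultaneous maximizer for $N=2d+4$, or for $d=6$? We also do not know whether the constant $C$ that bounds $k$ from below in Theorem \ref{main}(ii) can be replaced by $3$.

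The value of $\beta$ in Proposition \ref{lower}(c) is only slightly larger than $1/2$, and we made no attempt to optimize it. What is the best possible value? Equivalently, as $N\to\infty$, at what exponential rate in $d$ does the maximum number of facets of a cs polytope fall behind that of the cyclic polytope?

Finally, we have not determined the maximum number of vertices of a cs $2$-neighborly $d$-polytope, the question raised in \cite{Nov}. Proposition \ref{upper} shows that polytopes within a constant factor of this maximum behave in one respect like the cube. It would be interesting to turn this into a structure theorem, strong enough to decide whether the maximum is $(1+o(1))2^{d-1}$.

\end{document}
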